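# A colouring proof of the exact secure degrees of freedom of X networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xiao, Skoglund and Poor proved that the sum secure degrees of freedom of the $M\times K$ X network with confidential messages and varying gains lies between $\frac{K(M-1)}{K+M-1}$ and $\frac{K(M-1)}{K+M-2}$, and equals the upper bound when $K=2$. We give a short, self-contained proof that it equals the upper bound for every $K$. One rule, which colours monomials by their exponents modulo $K$, replaces both of their constructions. Decodability follows from one determinant, and secrecy from comparing the areas of two discs.

## 1. The problem and the result

### Model

We use the model of [1]. There are $M=L+1\ge2$ transmitters, numbered $0,\dots,L$, and $K\ge2$ receivers, numbered $1,\dots,K$. In time or frequency slot $t$, receiver $k$ observes
$$
y_k(t)=\sum_{m=0}^{L}h_{km}(t)\,x_m(t)+z_k(t),
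$$
where $z_k$ is white $\mathcal{CN}(0,1)$ noise. The gains satisfy $0<a\le|h_{km}(t)|\le b<\infty$. They are called *varying* if they are mutually independent and each link has a fixed continuous (atomless) distribution. All nodes know the gains, and all information quantities are conditioned on them. Logarithms are to base 2.

Transmitter $m$ has an independent uniform message of rate $R_{km}$ for each receiver $k$. It may use private randomness. Its input $X_m=(x_m(t))_{t\le n}$ must satisfy $\|X_m\|^2\le nP$. We write $Y_k=(y_k(t))_{t\le n}$. There are two requirements.

* **Reliability.** For each $P$, the error probability tends to $0$ as $n\to\infty$.
* **Confidentiality.** For each $k$ and each collection $S$ of messages not intended for receiver $k$, with $H(S)>0$, we have $H(S\mid Y_k)/H(S)\to1$ as $n\to\infty$ and then $P\to\infty$.

The *sum secure degrees of freedom* $d$ is the largest attainable value of $\lim_{P\to\infty}\sum_{k,m}R_{km}/\log P$.

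### Previous results

Gou and Jafar [2] achieved $\frac{K(M-1)}{K+M-1}$ by combining layered random binning with the interference alignment of Cadambe and Jafar [3]. The main theorem of Wang, Xiao, Skoglund and Poor [1, Theorems 1 and 2] states that, for varying gains,
$$
d=\frac{K(M-1)}{K+M-2}\quad(K=2),\qquad
\frac{K(M-1)}{K+M-1}\le d\le\frac{K(M-1)}{K+M-2}\quad(K\ge3),
$$
and that the upper bound holds whether or not the gains vary. Their conference paper [4] also states equality for $M=2$. Closing the gap is left open in [1]. I know of no later work that closes it or simplifies the proof.

### What is new

**Theorem.**

**(a)** *For arbitrary gains, $d\le\frac{K(M-1)}{K+M-2}$.*

**(b)** *For varying gains, $d=\frac{K(M-1)}{K+M-2}$ for all $K,M\ge2$. The transmitters need only the current gains, and at most $2\log M$ bits per slot leak to each receiver.*

This contains the main theorem of [1] and removes its gap. The new idea is the colouring in Section 2. Part (a) is due to [1], and Section 3 gives a shorter proof of it.

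The proof is simpler than that of [1] in the following ways.

| Step | In [1] | Here |
|---|---|---|
| Construction | One for $K=2$; another for $K\ge3$, with $K$ randomly seeded families of beams | One deterministic family for all $K$ |
| Decodability | A cofactor induction for $K=2$; two lemmas imported from [3] for $K\ge3$ | One determinant whose terms cannot cancel |
| Secrecy | Two leakage computations and a lemma on ranks of covariance sums | A ratio of two areas |
| Converse | A separate helper lemma, summed over transmitters and regrouped | Three inequalities, after conditioning on one receiver's messages |

We use only textbook facts [8]: basic properties of entropy, Fano's inequality, and Shannon's theorem that every rate below the capacity of a discrete memoryless channel is achievable.

Several ingredients are borrowed. Monomial beams come from [3], artificial noise from [5], and the use of one transmitter as a pure jammer in this network from [1]. Uniform jamming with bounded leakage, and the noisy inputs in the converse, follow Xie and Ulukus [6]. Our count of colours with at most one zero parallels the count of slots in blind alignment [7], with transmitters and receivers exchanged.

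## 2. Achievability

Transmitter $0$ sends only noise. For $m\ge1$ put $g_{km}(t)=h_{km}(t)/h_{k0}(t)$, so that
$$
\frac{y_k(t)}{h_{k0}(t)}=x_0(t)+\sum_{m=1}^{L}g_{km}(t)\,x_m(t)+\frac{z_k(t)}{h_{k0}(t)}. \tag{1}
$$
Symbols will be sent on monomials $g(t)^\alpha=\prod_{k,m}g_{km}(t)^{\alpha_{km}}$, where the exponent $\alpha$ is a $K\times L$ integer matrix. Let $e_{km}$ be the matrix with a $1$ in position $(k,m)$ and zeros elsewhere. By (1), a symbol sent by transmitter $m\ge1$ on exponent $\alpha$ reaches receiver $k$ on exponent $\alpha+e_{km}$. The jammer's exponents do not move.

### Step 1. The colouring

Define the *colour* $c(\alpha)\in(\mathbb Z/K\mathbb Z)^L$ by
$$
c_m(\alpha)=\sum_{k=1}^{K}k\,\alpha_{km}\pmod K,\qquad m=1,\dots,L.
$$
Say that $\alpha$ has **type $0$** if its colour has no zero coordinate, and **type $m$** if coordinate $m$ is the only zero. Other exponents have no type. All the alignment we need is the following observation.

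> **(★)** If $\alpha+e_{jm}$ has type $m$, then $\alpha+e_{km}$ has type $0$ for every $k\ne j$.

Indeed, replacing $e_{jm}$ by $e_{km}$ changes $c_m$ from $0$ to $k-j\not\equiv0$ and leaves the other coordinates alone.

Fix an integer $q\ge1$, write $B_q=\{1,\dots,qK\}^{K\times L}$, and set
$$
\begin{aligned}
D_{jm}&=\{\alpha\in B_q:\ \alpha+e_{jm}\text{ has type }m\},\\
J&=\{\beta\in B_{q+1}:\ \beta\text{ has type }0\},\\
A&=\{\beta\in B_{q+1}:\ \beta\text{ has a type}\}.
\end{aligned}
$$
By (★), the sets $D_{1m},\dots,D_{Km}$ are disjoint.

All $K^L$ colours are equally frequent in each box, because $\alpha_{1m}$ has coefficient $1$ in $c_m$ and takes every residue equally often. There are $(K-1)^L$ colours of type $0$ and $(K-1)^{L-1}$ of each other type. Adding $e_{jm}$ permutes the colours. Hence all the sets $D_{jm}$ have the same size $D$, and with $T=|A|$,
$$
\frac DT=\frac{(K-1)^{L-1}\,|B_q|}{\big((K-1)^L+L(K-1)^{L-1}\big)\,|B_{q+1}|}
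=\frac1{K+M-2}\Big(\frac q{q+1}\Big)^{KL}. \tag{2}
$$

### Step 2. The signals

In each block of $T$ slots, send
$$
x_0(t)=\sum_{\beta\in J}u_\beta\,g(t)^\beta,\qquad
x_m(t)=\sum_{j=1}^{K}\sum_{\alpha\in D_{jm}}s_{m,\alpha}\,g(t)^\alpha\quad(m\ge1).
$$
The symbols $s_{m,\alpha}$ with $\alpha\in D_{jm}$ carry the message from transmitter $m$ to receiver $j$. All symbols lie in the complex disc of radius $r=\kappa\sqrt P$ about $0$. The $u_\beta$ are independent, uniform on this disc, and fresh in each block. Since $|g_{km}(t)|\le b/a$, a small constant $\kappa>0$, depending on $q$ but not on $P$, ensures $|x_m(t)|^2\le P$ for all $m$ and $t$.

By (1), receiver $k$ sees
$$
\frac{y_k(t)}{h_{k0}(t)}=\sum_{\beta\in A}v_\beta\,g(t)^\beta+\frac{z_k(t)}{h_{k0}(t)},
\qquad v_\beta=u_\beta+\sum_{m=1}^{L}s_{m,\beta-e_{km}}, \tag{3}
$$
where undefined symbols are read as $0$. Only exponents in $A$ occur: a symbol from transmitter $m$ lands on type $m$ if it is intended for receiver $k$, and by (★) on type $0$ otherwise. For the same reason:

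1. Each symbol intended for receiver $k$ is alone in its coefficient $v_\beta$.
2. Every other data symbol appears only in a coefficient $v_\beta$ with $\beta\in J$, where it is added to $u_\beta$.

### Step 3. Reliability

The $T\times T$ matrix $G=(g(t)^\beta)_{t,\,\beta\in A}$ of a block is almost surely invertible. To see this, expand $\det G$ as a Laurent polynomial in the gains. Each bijection $t\mapsto\beta(t)$ contributes $\pm\prod_t g(t)^{\beta(t)}$. In this term the exponent of $h_{km}(t)$, for $m\ge1$, is $\beta(t)_{km}$. Different bijections therefore give different monomials, and nothing cancels. A nonzero Laurent polynomial in independent atomless variables is almost surely nonzero, by induction on the number of variables, since in one variable it has finitely many roots.

Receiver $k$ applies $G^{-1}$ to (3). By property 1, it obtains each of its own symbols plus an almost surely finite noise. The noise vectors are i.i.d. across blocks and independent of all symbols, and their distribution does not depend on $P$.

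Take the data symbols from the set $\Lambda$ of points of the grid $(\log P)(\mathbb Z+i\mathbb Z)$ that lie in the disc. Then $\log|\Lambda|=(1-o(1))\log P$. The receiver rounds each noisy symbol to the nearest point of $\Lambda$. The spacing tends to infinity, so the probability $p$ of any rounding error in a block tends to $0$ as $P\to\infty$.

Each of the $KL$ messages now has its own discrete memoryless channel with alphabet $\Lambda^D$, used once per block. By Fano's inequality with a uniform input, its capacity is at least $(1-p)D\log|\Lambda|-1$. Shannon's theorem gives deterministic codes, with vanishing error probability, of rate
$$
R_{km}=\Big(\frac DT-o(1)\Big)\log P\qquad(m\ge1). \tag{4}
$$

### Step 4. Secrecy

Fix receiver $k$. Let $W$ be its own messages and $V$ all the others. List the coefficients $v_\beta$, $\beta\in J$, from all blocks as a vector $C\in\mathbb C^N$, where $N\le n$. Then $C=U+f(V)$, where $U$ is the vector of jamming symbols and $f$ is deterministic.

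By property 2, $Y_k$ is a function of $C$, $W$, the gains and the receiver noise. The last three are jointly independent of $(V,C)$, so $I(V;Y_k)\le I(V;C)$. Each entry of $C$ is a sum of at most $M$ symbols, so it lies in the disc of radius $Mr$. Writing $\mathsf h$ for differential entropy, we get
$$
I(V;Y_k)\le\mathsf h(C)-\mathsf h(U)\le N\log\frac{\pi(Mr)^2}{\pi r^2}\le2n\log M. \tag{5}
$$

Finally, let $q\to\infty$ slowly enough with $P$ that the $o(1)$ in (4) still tends to $0$. By (2), each of the $K(M-1)$ messages has $\frac1{K+M-2}$ degrees of freedom. The bound (5) does not depend on $q$ or $P$. So every subcollection $S$ of $V$ with $H(S)>0$ satisfies
$$
1-\frac{H(S\mid Y_k)}{H(S)}\le\frac{2n\log M}{H(S)}=O\Big(\frac1{\log P}\Big).
$$
Thus $\frac{K(M-1)}{K+M-2}$ is attained. ∎

## 3. The converse

Take any reliable and confidential family of codes, with $P\ge1$. Below, $o(n)$ refers to fixed $P$. The terms $O(n)$ are bounded, for large $n$, by $n$ times a constant that does not depend on $P$.

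First move part of the noise to the transmitters. Let $\tilde X_m=X_m+N_m$, where the $N_m$ are independent white complex Gaussian noises of variance $\sigma^2=1/(Mb^2)$. Since $\sigma^2\sum_m|h_{km}(t)|^2\le1$, we may generate the outputs as
$$
y_k(t)=\sum_{m=0}^{L}h_{km}(t)\,\tilde x_m(t)+z_k'(t), \tag{6}
$$
where independent Gaussian noise $z'_k(t)$ brings the total noise variance up to $1$. Each receiver's channel is unchanged, and hence so are its error probability and equivocation. Write $X=(X_m)_m$ and $\tilde X=(\tilde X_m)_m$. By (6), every message can be decoded from $\tilde X$.

Fix $k$, put $Y=Y_k$, and let $W$ and $V$ again be receiver $k$'s messages and all the others. Let $R_k=\sum_mR_{km}$ and $R=\sum_kR_k$. We need three inequalities.

First,
$$
\begin{aligned}
H(V\mid Y)&\le I(V;\tilde X\mid Y,W)+o(n)\\
&\le I(X;\tilde X\mid Y,W)+o(n)\\
&=I(X;\tilde X\mid W)-I(X;Y\mid W)+o(n)\\
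&=\mathsf h(\tilde X\mid W)-\mathsf h(Y\mid W)+O(n).
\end{aligned} \tag{7}
$$
The first line is Fano's inequality, since $W$ is decodable from $Y$ and $V$ from $\tilde X$. The next two use the Markov chain $(V,W)\to X\to\tilde X\to Y$. The last holds because, given $X$, only Gaussian noise of fixed variance remains in $\tilde X$ or in $Y$.

Second, the $\tilde X_m$ are independent given $W$. Adding an independent vector cannot decrease differential entropy, so (6) and $|h_{km}(t)|\ge a$ give
$$
\mathsf h(\tilde X_m\mid W)+n\log a^2\le\mathsf h(Y\mid W)\qquad\text{for every }m. \tag{8}
$$

Third, $\mathbb E\|Y\|^2\le n(1+M^2b^2P)$. The Gaussian maximum-entropy bound and Fano's inequality give
$$
\mathsf h(Y\mid W)=\mathsf h(Y)-I(W;Y)\le n(\log P-R_k)+O(n). \tag{9}
$$

Summing (8) over the $M$ transmitters and substituting in (7) yields $H(V\mid Y)\le(M-1)\,\mathsf h(Y\mid W)+O(n)$. Apply (9), divide by $n$, and let $n\to\infty$. By confidentiality,
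$$
(1-\varepsilon_P)(R-R_k)\le(M-1)(\log P-R_k)+O(1),
$$
where $\varepsilon_P\to0$ as $P\to\infty$. Summing over $k$ gives
$$
\big((1-\varepsilon_P)(K-1)+M-1\big)R\le K(M-1)\log P+O(1).
$$
This proves (a), and with Section 2 it proves (b). ∎

## 4. An example and a corollary

**The $3\times3$ network.** Colours are pairs of residues modulo $3$. Let $\ast$ denote a nonzero residue. The symbols of transmitter 1 move as follows.

| Intended for | Sent on | At receiver 1 | At receiver 2 | At receiver 3 |
|---|---|---|---|---|
| receiver 1 | $(2,\ast)$ | $(\mathbf 0,\ast)$ | $(1,\ast)$ | $(2,\ast)$ |
| receiver 2 | $(1,\ast)$ | $(2,\ast)$ | $(\mathbf 0,\ast)$ | $(1,\ast)$ |
| receiver 3 | $(0,\ast)$ | $(1,\ast)$ | $(2,\ast)$ | $(\mathbf 0,\ast)$ |

Transmitter 2 does the same in the second coordinate. The jammer covers the four colours $(\ast,\ast)$, and the colour $(0,0)$ is never received. Each receiver therefore gets its own data on four of the eight colours it sees. This gives $d=3/2$, where the previous lower bound was $6/5$.

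The achievability result of [1, Lemma 2] also follows at once.

**Corollary.** *Suppose all messages must also be hidden from an external eavesdropper whose gains are known and satisfy the same assumptions as the other varying gains. Then $\frac{K(M-1)}{K+M-1}$ secure degrees of freedom are achievable.*

*Proof.* Run the scheme of Section 2 with the eavesdropper as receiver $K+1$, and send it dummy messages. Each of the $K(M-1)$ real messages gets $\frac1{K+M-1}$ degrees of freedom, and (5) holds at all $K+1$ receivers. ∎

The upper bound with an external eavesdropper and the reconfigurable-antenna results of [1] concern different models and are not treated here.
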